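\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp Poincar\'e inequalities in arbitrary curved strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the strip of width $\delta$ built on one side of a planar curve $\gamma$ of length $L$, and let $\mu_1(D)$ be its first nontrivial Neumann eigenvalue. We prove that $\mu_1(D)>\pi^2/(\ell^2+\delta^2)$, where $\ell=|D|/\delta$ is the length of the middle curve. No symmetry, concavity or thinness is assumed. We also find the optimal bound in terms of $L$, $\delta$ and a non-negative upper bound for the curvature of $\gamma$. The annular sector is the only minimizer of $\mu_1$ when $\delta\le 4L/5$, and among symmetric strips it is the only minimizer of the first odd eigenvalue for every $\delta$. This strengthens a theorem of Brandolini, Chiacchio, Dryden and Langford. Finally, we give a curvature-free bound for tubes with convex cross section in any dimension.
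\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $D\subset\R^n$, consider the Neumann problem
\[
\left\{
\begin{array}{ll}
-\Delta u=\mu u &\mbox{in } D,\\[2pt]
\frac{\partial u}{\partial \mathbf n}=0 &\mbox{on } \partial D.
\end{array}
\right.
\]
Its first nontrivial eigenvalue is the best constant in the Poincar\'e inequality:
\[
\mu_1(D)=\min\left\{\frac{\int_D|\nabla u|^2}{\int_D u^2}:\ u\in H^1(D)\setminus\{0\},\ \int_D u=0\right\}.
\]
Payne and Weinberger \cite{PW} (see also \cite{Beb}) proved that $\mu_1(D)\ge\pi^2/\operatorname{diam}(D)^2$ for convex $D$. Without convexity the diameter gives no lower bound, and the available estimates involve less accessible quantities, such as the relative isoperimetric constant \cite{BCT} or norms of a conformal map \cite{GU}.

This paper concerns curved strips. Let $\gamma(s)=(x(s),y(s))$, $s\in[0,L]$, be a non-closed $C^2$ curve with unit speed and signed curvature $k=x'y''-y'x''$. Let $\delta>0$ satisfy $1+\delta k>0$ on $[0,L]$, and set
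\begin{equation}\label{D}
D=\{(x(s)+ry'(s),\,y(s)-rx'(s)):\ s\in(0,L),\ r\in(0,\delta)\}.
\end{equation}
The Fermi coordinates $(r,s)$ have Jacobian $h(r,s)=1+rk(s)$, and
\begin{equation}\label{fermi}
\int_D u^2=\int_0^L\!\!\int_0^\delta u^2h\,drds,\qquad
\int_D|\nabla u|^2=\int_0^L\!\!\int_0^\delta\Big(\frac{u_s^2}{h}+hu_r^2\Big)drds.
\end{equation}
If these coordinates are not one-to-one, we regard $D$ as a surface with several sheets and take \eqref{fermi} as a definition.

When $\gamma$ is symmetric about the $y$-axis, let $\mu_1^{odd}(D)$ be the lowest eigenvalue with an odd eigenfunction. Brandolini, Chiacchio, Dryden and Langford \cite[Theorem 1.1]{BCDL} showed that if $\gamma$ is symmetric and $k$ is concave, then
\begin{equation}\label{old}
\mu_1^{odd}(D)\ge B\frac{\pi^2}{L^2},\qquad B=\min_{[0,\delta]\times[0,L]}\frac1{(1+rk(s))^2}.
\end{equation}
Under further smallness conditions on $\delta$ they obtained the same bound for $\mu_1(D)$. Brandolini, Chiacchio and Langford \cite{BCL} extended \eqref{old} to the $p$-Laplacian and to variable widths, still assuming symmetry and concavity.

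Our main result needs none of these hypotheses. Let
\[
\ell=\frac{|D|}{\delta}=L+\frac\delta2\int_0^Lk\,ds,\qquad
\eta=\max_{[0,L]}\frac{\delta|k|}{2+\delta k}<1.
\]
Thus $\ell$ is the length of the middle curve $r=\delta/2$, and $2\eta/\delta$ is the maximum of its absolute curvature.

\begin{theorem}\label{main}
Every strip \eqref{D} satisfies
\[
\mu_1(D)\ \ge\ \frac{2\pi^2}{\ell^2+\delta^2+\sqrt{(\ell^2-\delta^2)^2+4\eta^2\ell^2\delta^2}}\ >\ \frac{\pi^2}{\ell^2+\delta^2}.
\]
The first inequality is an equality for every rectangle.
\end{theorem}

In other words, the Payne--Weinberger bound for a rectangle survives any bending of the rectangle along its middle line. Rectangles show that neither coefficient in $\ell^2+\delta^2$ can be lowered. Nor can this quantity be replaced by $(\ell^q+\delta^q)^{2/q}$ for any $q>2$ (Example \ref{exq}).

Our second result is the optimal form of \eqref{old}. For $K\ge0$, let $A$ be the strip with the same $L$ and $\delta$ as $D$ and with $k\equiv K$. It is an annular sector with radii $1/K$, $1/K+\delta$ and opening $KL$ (with several sheets if $KL>2\pi$), or a rectangle if $K=0$. Separation of variables gives
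\begin{equation}\label{mustar}
\mu_*:=\mu_1^{odd}(A)=\min_{v\in H^1(0,\delta)\setminus\{0\}}
\frac{\int_0^\delta\big((1+Kr)v'^2+\frac{\pi^2}{L^2}\frac{v^2}{1+Kr}\big)dr}{\int_0^\delta(1+Kr)v^2\,dr}.
\end{equation}

\begin{theorem}\label{sector}
Let $K\ge0$ and suppose that $k\le K$ on $[0,L]$.
\begin{enumerate}
\item[(a)] If $\gamma$ is symmetric, then $\mu_1^{odd}(D)\ge\mu_*$.
\item[(b)] If $\delta\le\frac45L$, or if $k\ge0$ and $\delta\le L$, then $\mu_1(D)\ge\mu_*$, whether or not $\gamma$ is symmetric.
\end{enumerate}
In both parts, equality holds if and only if $k\equiv K$.
\end{theorem}

For $K=\max\{0,\max k\}$ we have $B=(1+K\delta)^{-2}$, so \eqref{mustar} gives $\mu_*\ge B\pi^2/L^2$, strictly if $K>0$. Hence part (a) implies \eqref{old} without concavity, and it is the best possible bound in terms of $L$, $\delta$ and $B$. The gain can be an arbitrarily large factor (Remark \ref{explicit}). In part (b), the range $\delta\le L$ for $k\ge0$ is optimal, as rectangles show. For general $k$ the constant $\frac45$ cannot be raised to $1$, even for the weaker bound $B\pi^2/L^2$ (Example \ref{exsquare}). We do not determine its best value.

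Results of a similar nature are known for Dirichlet-type problems. Exner, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{EFK} bound the Dirichlet spectrum of a tube by that of a tube of constant curvature, and Krej\v{c}i\v{r}\'{\i}k and Pratelli \cite{KP} estimate the Cheeger constant of a strip by its length and width alone. The difficulty in the Neumann problem is the constraint $\int_Du=0$. In \cite{BCDL,BCL}, symmetry makes it hold on every slice parallel to $\gamma$. We instead average across the strip, against a density that is independent of $s$ and adapted to the bound being proved.

Theorem \ref{main} is proved in \S2. Theorem \ref{sector} and the examples occupy \S3, and \S4 treats tubes in $\R^n$. An appendix contains the estimates on the sector that are used in \S3.

\section{Proof of the main result}

By scaling we assume $\delta=1$ in all proofs concerning strips. A \emph{density} is a continuous, non-negative function on $[0,1]$ with integral $1$. Given a density $\rho$, a number $\mu>0$ and an affine function $w$, we write
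\[
\av v=\int_0^1v\rho\,dr,\qquad Q_w(v,\psi)=\int_0^1(v'\psi'-\mu v\psi)w\,dr,\qquad Q_w(v)=Q_w(v,v)
\]
for $v,\psi\in H^1(0,1)$. Note that $Q_w$ is linear in $w$. We start from the one-dimensional inequality of \cite[\S2]{PW}.

\begin{lemma}\label{pw}
If $w\ge0$ is concave on $[0,1]$ and $v\in H^1(0,1)$ satisfies $\int_0^1vw\,dr=0$, then $\int_0^1v'^2w\,dr\ge\pi^2\int_0^1v^2w\,dr$.
\end{lemma}

The next lemma reduces a bound on $\mu_1(D)$ to inequalities on the cross sections.

\begin{lemma}\label{red}
Let $m$ be positive and continuous on $[0,L]$, and let $R,W>0$. Suppose that, for all $s\in[0,L]$ and $v\in H^1(0,1)$,
\begin{equation}\label{hyp}
\int_0^1\rho^2h(r,s)\,dr\le Rm(s),\qquad Q_{h(\cdot,s)}(v)\ge-Wm(s)\av v^2.
\end{equation}
If $RW\le\pi^2\big(\int_0^Lm\,ds\big)^{-2}$, then $\mu_1(D)\ge\mu$.
\end{lemma}

\begin{proof}
Let $u_1$ be an eigenfunction for $\mu_1(D)$. Put $u=u_1-c$ and $U(s)=\av{u(\cdot,s)}$, with the constant $c$ chosen so that $\int_0^LUm\,ds=0$. The Cauchy--Schwarz inequality gives $U'^2\le\int_0^1\rho^2h\,dr\int_0^1u_s^2h^{-1}dr$. Therefore
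\begin{equation}\label{chain}
\begin{aligned}
(\mu_1(D)-\mu)\int_Du_1^2-\mu c^2|D|
&=\int_0^L\Big(\int_0^1\frac{u_s^2}{h}\,dr+Q_{h(\cdot,s)}(u(\cdot,s))\Big)ds\\
&\ge\int_0^L\Big(\frac{U'^2}{\int_0^1\rho^2h\,dr}-WmU^2\Big)ds\\
&\ge\int_0^L\Big(\frac{U'^2}{Rm}-WmU^2\Big)ds\ \ge\ 0.
\end{aligned}
\end{equation}
The last step is Wirtinger's inequality in the variable $\sigma=\int_0^sm$.
\end{proof}

We have two tools for checking the second condition in \eqref{hyp}. For an affine density $w$, define
\[
\beta(w,\rho)=\int_0^1\frac1{w(r)}\Big(\int_0^r(w-\rho)\Big)^2dr.
\]
Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{means}
\Big(\int_0^1vw\,dr-\av v\Big)^2\le\beta(w,\rho)\int_0^1v'^2w\,dr.
\end{equation}

\begin{lemma}\label{beta}
Let $w$ be an affine density, and suppose that $v\in H^1(0,1)$ and $\lambda>0$ satisfy
\begin{equation}\label{var}
\int_0^1v^2w\,dr-\Big(\int_0^1vw\,dr\Big)^2\le\frac1\lambda\int_0^1v'^2w\,dr.
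\end{equation}
If $0<\theta<1$ and $\dfrac1\mu\ge\dfrac1\lambda+\dfrac{\beta(w,\rho)}\theta$, then $Q_w(v)\ge-\dfrac{\mu}{1-\theta}\av v^2$.
\end{lemma}

\begin{proof}
By \eqref{var}, \eqref{means} and the inequality $(a+b)^2\le a^2/\theta+b^2/(1-\theta)$,
\[
\int_0^1v^2w\,dr\le\Big(\frac1\lambda+\frac{\beta(w,\rho)}\theta\Big)\int_0^1v'^2w\,dr+\frac{\av v^2}{1-\theta}.\qedhere
\]
\end{proof}

\begin{remark}\label{lambdas}
By Lemma \ref{pw}, \eqref{var} always holds with $\lambda=\pi^2$. If $w=1$ and $v$ is even about $\frac12$, it holds with $\lambda=4\pi^2$. If $w=2(1-r)$, it holds with $\lambda=14$, because the first nontrivial radial Neumann eigenvalue of the unit disk is $j_{1,1}^2=14.68\ldots$
\end{remark}

The second tool is a classical property of quadratic forms with only one negative direction.

\begin{lemma}\label{lor}
Let $w\ge0$ be affine and let $\mu\le\pi^2$. Suppose that $Q_w(\phi)\le0$ and that the functional $Q_w(\phi,\cdot)$ is not zero. Then $Q_w(v)\ge0$ whenever $Q_w(\phi,v)=0$.
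\end{lemma}

\begin{proof}
Suppose that $Q_w(\phi,v)=0$ and $Q_w(v)<0$. Choose $\psi$ with $Q_w(\phi,\psi)<0$. After subtracting a multiple of $v$, we may assume $Q_w(\psi,v)=0$. For small $t>0$ we have $Q_w(\phi+t\psi)<0$ and $Q_w(\phi+t\psi,v)=0$, so $Q_w$ is negative definite on a two-dimensional space. This space contains some $f\ne0$ with $\int_0^1fw\,dr=0$, contradicting Lemma \ref{pw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second inequality holds because $\eta<1$. The first states that $\mu_1(D)\ge\mu:=\pi^2/\Lambda$, where $\Lambda$ is the larger root of
\begin{equation}\label{root}
(\Lambda-\ell^2)(\Lambda-1)=\eta^2\ell^2.
\end{equation}
If $\eta=0$, then $D$ is a rectangle, $\Lambda=\max\{\ell^2,1\}$, and equality holds. So assume $\eta>0$, in which case $\Lambda>\max\{\ell^2,1\}$. We factor the Jacobian as
\[
h(r,s)=m(s)\,w_{\varepsilon(s)}(r),\qquad m=1+\frac k2,\quad \varepsilon=\frac{k}{2+k},\quad w_\varepsilon(r)=1+\varepsilon(2r-1).
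\]
Here $\int_0^Lm\,ds=\ell$ and $|\varepsilon|\le\eta$. If $\rho$ is even about $\frac12$, the first condition in \eqref{hyp} holds with $R=\int_0^1\rho^2dr$. By Lemma \ref{red}, it suffices to find such a $\rho$ for which
\begin{equation}\label{goal}
Q_{w_\varepsilon}(v)\ge-\frac{\pi^2}{R\ell^2}\av v^2\qquad\text{for all } |\varepsilon|\le\eta,\ v\in H^1(0,1).
\end{equation}

\emph{Case 1: $\Lambda\le2\ell^2$.} Take $\rho=1$, so that $R=1$. The integral $\int_0^1r^2(1-r)^2w_\varepsilon^{-1}dr$ is even and convex in $\varepsilon\in[-1,1]$, and it equals $\frac1{24}$ at $\varepsilon=1$. Hence
\[
\beta(w_\varepsilon,1)=\varepsilon^2\int_0^1\frac{r^2(1-r)^2}{w_\varepsilon}\,dr\le\frac{\eta^2}{24}.
\]
With $\theta=1-\ell^2/\Lambda$, equation \eqref{root} gives
\[
(\Lambda-1)\theta=\frac{\eta^2\ell^2}{\Lambda}\ge\frac{\eta^2}2\ge\pi^2\beta(w_\varepsilon,1).
\]
So Lemma \ref{beta} applies with $\lambda=\pi^2$. Since $\mu/(1-\theta)=\pi^2/\ell^2$, it yields \eqref{goal}.

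\smallskip
\emph{Case 2: $\Lambda>2\ell^2$.} Take $\rho=\frac\pi2\sin\pi r$, so that $R=\pi^2/8<5/4$. We treat the weights $2r$ and $1$, and then combine them.

For $\phi=\cos\pi r$, an integration by parts gives
\[
\int_0^1(\phi'v'-\pi^2\phi v)\,2r\,dr=4\av v,
\]
and this vanishes for $v=\phi$. Given $v$, put $v_0=v-\av v$ and $E=\int_0^1v'^2\,2r\,dr$. Lemma \ref{lor}, applied with $\pi^2$ in place of $\mu$, shows that
\[
\int_0^1v_0^2\,2r\,dr\le\frac E{\pi^2}.
\]
Next, $r\le\sin\frac{\pi r}2\le r(2-r)$ on $[0,1]$. The upper bound is the inequality $\cos\frac{\pi x}2\le1-x^2$ for $x=1-r$, which follows from the product formula for the cosine. Thus
\[
\beta(2r,\rho)=\int_0^1\frac{(\sin^2\frac{\pi r}2-r^2)^2}{2r}\,dr
\le\frac12\int_0^1r^3(1-r)^2(3-r)^2dr=\frac{83}{1680}<\frac1{2\pi^2}.
\]
Expanding $(v_0+\av v)^2$, using \eqref{means} and minimizing over $E$, we find
\begin{equation}\label{w1}
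Q_{2r}(v)\ge\Big(1-\frac1\Lambda\Big)E-2\mu|\av v|\sqrt{\frac E{2\pi^2}}-\mu\av v^2
\ge-\mu\Big(1+\frac1{2(\Lambda-1)}\Big)\av v^2.
\end{equation}

For the weight $1$ we compute $\pi^2\beta(1,\rho)=\frac{5\pi^2}{24}-2<0.06$. Since $\Lambda>1>\frac14+11\cdot0.06$, Lemma \ref{beta} with $\lambda=4\pi^2$ and $\theta=\frac1{11}$ gives
\begin{equation}\label{w0}
Q_1(v)\ge-\frac{11}{10}\,\mu\av v^2\qquad\text{if $v$ is even about }\tfrac12.
\end{equation}

Now split an arbitrary $v$ into its even and odd parts $v_e$, $v_o$ about $\frac12$. By parity,
\[
Q_{w_\varepsilon}(v)=Q_1(v_e)+Q_1(v_o)+2\varepsilon Q_{2r-1}(v_e,v_o)
=Q_{2r}(\varepsilon v_e+v_o)+(1-\varepsilon^2)Q_1(v_e).
\]
Moreover $\av{v_e}=\av v$ and $\av{v_o}=0$. From \eqref{w1}, \eqref{w0} and \eqref{root} we obtain
\[
Q_{w_\varepsilon}(v)\ge-\mu\Big(\frac{11}{10}+\frac{\eta^2}{2(\Lambda-1)}\Big)\av v^2
=-\pi^2\Big(\frac3{5\Lambda}+\frac1{2\ell^2}\Big)\av v^2\ge-\frac{4\pi^2}{5\ell^2}\av v^2.
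\]
As $R<5/4$, this proves \eqref{goal}.
\end{proof}

\begin{remark}
If $\gamma$ is closed and $D$ is the corresponding ring, then $U$ is periodic, and the constant in Wirtinger's inequality is four times larger. The same proof, with $\ell/2$ in place of $\ell$, gives $\mu_1(D)>4\pi^2/(\ell^2+4\delta^2)$.
\end{remark}

\section{Comparison with the annular sector}

In this section we prove Theorem \ref{sector}. We keep $\delta=1$ and write
\[
\mu=\mu_*,\qquad \nu=\frac\pi L,\qquad H(r)=1+Kr,\qquad \alpha=\frac2{2+K},\qquad \xi=1-\alpha=\frac K{2+K}.
\]
Then $\int_0^1H\,dr=1/\alpha$. The convexity of $1/H$ and the choice $v=1$ in \eqref{mustar} give
\begin{equation}\label{HH}
\alpha\le\int_0^1\frac{dr}H\le\frac1{\alpha(1+K)},\qquad \mu\le\frac{\nu^2}{1+K}.
\end{equation}
Let $\phi>0$ be the minimizer in \eqref{mustar}, normalized so that $\rho=\phi/H$ is a density. It solves
\begin{equation}\label{ode}
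(H\phi')'=\Big(\frac{\nu^2}H-\mu H\Big)\phi,\qquad \phi'(0)=\phi'(1)=0.
\end{equation}
The factor $\nu^2/H-\mu H$ is non-increasing, so $H\phi'$ is first non-decreasing and then non-increasing. Since it vanishes at both endpoints, $\phi'\ge0$. Two further estimates are proved in the Appendix.

\begin{lemma}\label{rho}
If $\nu^2\le8$, then $\beta(2(1-r),\rho)\le\dfrac{1+5\xi}{24}$. If $\nu\le\pi$, then $\beta(1,\rho)\le\dfrac{K\xi}{10}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sector}(a)]
We add two one-dimensional estimates, in the manner of Barta \cite{Bar} and Hersch \cite{Her}. Let $u$ be an odd eigenfunction for $\mu_1^{odd}(D)$. The parallel curve at distance $r$ from $\gamma$ has length element $h\,ds$ and length $L_r\le LH(r)$. By symmetry $u$ has mean zero on it, so Wirtinger's inequality gives
\begin{equation}\label{along}
\int_0^L\frac{u_s^2}h\,ds\ge\frac{\pi^2}{L_r^2}\int_0^Lu^2h\,ds\ge\frac{\nu^2}{H^2}\int_0^Lu^2h\,ds.
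\end{equation}
The function $g=\phi'/\phi$ is non-negative and vanishes at $r=0$ and $r=1$. Also $k/h\le K/H$. Expanding $\int_0^1(u_r-gu)^2h\,dr\ge0$, integrating by parts and using \eqref{ode}, we get
\begin{equation}\label{across}
\begin{aligned}
\int_0^1u_r^2h\,dr&\ge-\int_0^1\Big(g'+g^2+\frac khg\Big)u^2h\,dr\\
&\ge-\int_0^1\Big(g'+g^2+\frac KHg\Big)u^2h\,dr=\int_0^1\Big(\mu-\frac{\nu^2}{H^2}\Big)u^2h\,dr.
\end{aligned}
\end{equation}
Integrate \eqref{along} in $r$ and \eqref{across} in $s$. The sum is $\int_D|\nabla u|^2\ge\mu\int_Du^2$. If $k\not\equiv K$, then $L_r<LH(r)$ for every $r>0$, and the inequality is strict. If $k\equiv K$, equality holds by \eqref{mustar}.
\end{proof}

\begin{remark}
The first inequality in \eqref{along} has an $L^p$ version for odd functions, with constant $(\pi_p/L_r)^p$, where $\pi_p=2\pi(p-1)^{1/p}/(p\sin(\pi/p))$. Since $L_r$ is affine in $r$, the first odd eigenvalue of the $p$-Laplacian is at least $(\pi_p/\max\{L_0,L_\delta\})^p$. This contains the constant-width bound of \cite{BCL} and removes its concavity hypothesis.
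\end{remark}

\begin{proof}[Proof of Theorem \ref{sector}(b)]
If $k\equiv K=0$, then $D$ is a rectangle and the claim is clear. We exclude this case, so that $\mu<\pi^2$ by \eqref{HH}. We shall apply Lemma \ref{red} with
\[
\rho=\frac\phi H,\qquad m=1,\qquad R=\int_0^1\rho^2H\,dr=\av\phi,\qquad W=\frac{\nu^2}R.
\]
The first condition in \eqref{hyp} holds because $h\le H$. It remains to prove that
\begin{equation}\label{slice}
Q_w(v)\ge-W\av v^2\qquad\text{for all }v\in H^1(0,1)
\end{equation}
when $w=h(\cdot,s)$. The weights satisfying \eqref{slice} form a convex set. Since $-1<k\le K$, it is enough to consider $w=H$ and $w=1-r$. If $k\ge0$, it is enough to consider $w=H$ and $w=1$.

\emph{The weight $H$.} By \eqref{ode}, $Q_H(\phi,v)=-\nu^2\av v$. Write $v=\av v\phi/R+v_0$, so that $\av{v_0}=0$. Then $Q_H(v)=-W\av v^2+Q_H(v_0)$, and $Q_H(v_0)\ge0$ by Lemma \ref{lor}. This proves \eqref{slice} for $w=H$. Taking $v=1$ in it shows that $W\ge\mu/\alpha$.

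\emph{The weight $1-r$, when $\nu\le4\pi/5$.} Here $\nu^2<8$. Let $\theta=(1+\xi)/2$. Lemma \ref{rho} gives
\[
\frac{\beta(2(1-r),\rho)}\theta\le\frac{1+5\xi}{12(1+\xi)}=\frac14-\frac1{6(1+K)}.
\]
By \eqref{HH} and the arithmetic-geometric mean inequality,
\[
\frac1\mu-\frac{\beta(2(1-r),\rho)}\theta\ge\frac{1+K}{\nu^2}+\frac1{6(1+K)}-\frac14
\ge\frac5{2\sqrt6\,\pi}-\frac14>\frac1{14}.
\]
So Lemma \ref{beta} applies to $2(1-r)$ with $\lambda=14$. Since $1-\theta=\alpha/2$, it gives $Q_{1-r}(v)\ge-(\mu/\alpha)\av v^2\ge-W\av v^2$.

\emph{The weight $1$, when $\nu\le\pi$ and $K>0$.} By \eqref{HH} and Lemma \ref{rho},
\[
\frac1\mu\ge\frac{1+K}{\pi^2}\ge\frac1{\pi^2}+\frac{\beta(1,\rho)}\xi.
\]
Lemma \ref{beta} with $\theta=\xi$ gives $Q_1(v)\ge-(\mu/\alpha)\av v^2\ge-W\av v^2$.

We have proved that $\mu_1(D)\ge\mu$. If $k\equiv K$, equality holds because $\phi(r)\cos\nu s$ is an eigenfunction. Conversely, suppose that $\mu_1(D)=\mu$. Then $c=0$ in \eqref{chain} and all the inequalities there are equalities. The last one forces $U=C\cos\nu s$. If $C=0$, the first one gives $u_s=0$. Lemma \ref{pw} with the affine weight $\int_0^Lh\,ds$ then yields $\mu_1(D)\ge\pi^2>\mu$, a contradiction. So $C\ne0$, and the second equality gives $\int_0^1\rho^2h\,dr=R$ for all $s$. This means that $k\equiv K$.
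\end{proof}

Our first two examples show the limits of the theorems. In both, the tangent turns by a small angle. After a rotation, the differential of the Fermi map therefore has positive definite symmetric part, so the map is one-to-one and $D$ is a planar domain.

\begin{example}[S-shaped strip]\label{exq}
Let $\delta=1$, let $\ell$ be small, and let the middle curve have curvature $\kappa(\sigma)=\cos(\pi\sigma/\ell)$ for $0\le\sigma\le\ell$. Fermi coordinates $(t,\sigma)$ about this curve, with $|t|<\frac12$, have Jacobian $1+t\kappa\ge\frac12$. The function $u=\sin\pi t+a\kappa(\sigma)$ has mean zero in $D$, and
\[
\int_Du^2=\frac\ell2\Big(1+\frac{4a}{\pi^2}+a^2\Big),\qquad
\int_D|\nabla u|^2\le\frac{\pi^2\ell}2\Big(1+\frac{2a^2}{\ell^2}\Big).
\]
With $a=\ell^2/\pi^2$ we obtain
\[
\frac{\pi^2}{\mu_1(D)}\ge\frac{\pi^4+4\ell^2}{\pi^4+2\ell^2}=1+\frac{2\ell^2}{\pi^4}+O(\ell^4).
\]
For $q>2$ and small $\ell$, this exceeds $(1+\ell^q)^{2/q}$. In particular, bending a rectangle can lower $\mu_1$.
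\end{example}

\begin{example}[Perturbed square]\label{exsquare}
Let $L=\delta=1$ and $k(s)=-\varepsilon(1-s)$ with $\varepsilon>0$ small. Then $k$ is concave, and for $K=0$ we have $\mu_*=B\pi^2/L^2=\pi^2$. Let $u=\cos\pi r+\frac14\cos\pi s$. Its mean $u_D$ is $O(\varepsilon)$, and \eqref{fermi} gives
\begin{align*}
\int_D\big(|\nabla u|^2-\pi^2(u-u_D)^2\big)
&=\varepsilon\int_0^1\!\!\int_0^1r(1-s)(u_s^2-u_r^2+\pi^2u^2)\,drds+O(\varepsilon^2)\\
&=\varepsilon\pi^2\Big(\frac1{64}-\frac2{\pi^4}\Big)+O(\varepsilon^2)<0.
\end{align*}
Hence $\mu_1(D)<B\pi^2/L^2$. By continuity, the same holds for $\delta$ slightly smaller than $L$.
\end{example}

\begin{example}[Catenary and moustache]
The arch of catenary in \cite[Example 2]{BCDL} has $L=2\sinh a$ and $\int_0^Lk\,ds=2\arctan(\sinh a)$. The bound on $\mu_1(D)$ given there requires $\sinh a\le1/\sqrt3$ and small $\delta$. For all $a,\delta>0$, Theorem \ref{main} gives
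\[
\mu_1(D)>\frac{\pi^2}{(2\sinh a+\delta\arctan(\sinh a))^2+\delta^2}.
\]
The handlebar moustache in \cite[Example 3]{BCDL} has $L=1.6$ and $\int_0^Lk\,ds=-10$. For $\delta=0.03$ the lower bound obtained there is $2.91\ldots$, while Theorem \ref{main} gives $\mu_1(D)>4.69$.
\end{example}

\section{Some considerations in higher dimensions}

Let $\gamma:[0,\ell]\to\R^n$ be a smooth curve with unit speed. Choose orthonormal normal fields $e_1,\dots,e_{n-1}$ that are parallel in the normal bundle, so that $e_i'=\kappa_i\gamma'$. Let $\omega\subset\R^{n-1}$ be a bounded, open, convex set with diameter $d$ and centroid $0$. We consider the tube
\[
D=\Big\{\gamma(s)+\sum_iy_ie_i(s):\ s\in(0,\ell),\ y\in\omega\Big\},
\]
assuming that $h(y,s)=1+\kappa(s)\cdot y$ is positive on $\overline\omega\times[0,\ell]$. Overlaps are treated as before, and \eqref{fermi} holds with $y$ and $|\nabla_yu|^2$ in place of $r$ and $u_r^2$.

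\begin{theorem}\label{tube}
Every such tube satisfies $\mu_1(D)\ge\dfrac{\pi^2}{\ell^2+2d^2}$. If $\ell^2\ge5d^2$, then $\mu_1(D)\ge\dfrac{\pi^2}{\ell^2+d^2}$.
\end{theorem}

Thin straight cylinders show that both bounds are asymptotically sharp. For $n\ge3$ we do not know whether the second holds for all $\ell$. The proof needs a substitute for \eqref{means}. Below, $dy$ denotes Lebesgue measure normalized so that $\omega$ has measure $1$.

\begin{lemma}\label{loc}
Let $w\ge0$ be affine on $\overline\omega$, with $\int_\omega w\,dy=1$. Then, for $v\in H^1(\omega)$,
\[
\Big(\int_\omega vw\,dy-\int_\omega v\,dy\Big)^2\le\frac{d^2}{12}\int_\omega|\nabla v|^2w\,dy.
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth on $\overline\omega$ and that $\int_\omega v\,dy=0$. For $b>0$ put
\[
g=\Big(2v-b|\nabla v|^2-\frac{d^2}{12b}\Big)w.
\]
It suffices to show that $\int_\omega g\,dy\le0$, since we can then optimize in $b$ and replace $v$ by $-v$.

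We use the localization theorem of Fradelizi and Gu\'edon \cite{FG} in the following form. Let $f$ and $g$ be continuous on a compact convex set, and consider the log-concave probability measures on this set with $\int f\ge0$. If there are any, the maximum of $\int g$ over them is attained either at a Dirac mass, or at a measure with log-affine density on a segment for which $\int f=0$.

Take $f=-v$. At an admissible Dirac mass $v\le0$, so $g\le0$. Otherwise, parametrize the segment affinely by $t\in[0,1]$. Then $|v'|\le d|\nabla v|$, the density $p(t)$ is proportional to $e^{ct}$, and $\int_0^1vp\,dt=0$. On the segment, $w$ is a non-negative combination of $t$ and $1-t$. By linearity and symmetry we need only treat $w=t$, and for this it suffices to prove
\begin{equation}\label{needle}
\Big(\int_0^1vtp\,dt\Big)^2\le\frac{\bar t}{12}\int_0^1v'^2tp\,dt,\qquad \bar t=\int_0^1tp\,dt.
\end{equation}

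Define $\tau$ by $\tau(t)p(t)=\int_0^t(\bar t-x)p(x)\,dx$. It is positive in $(0,1)$, vanishes at both endpoints, and satisfies $\tau'+c\tau=\bar t-t$. Thus $\tau'''+c\tau''=0$, so $\tau''$ has a constant sign, which must be negative. It follows that $\tau(t)\le\tau'(0)\,t=\bar t\,t$. The integral $\int_0^1\tau p\,dt$ is the variance of $p$, which equals
\[
\partial_c^2\log\frac{\sinh(c/2)}{c/2}=\sum_{j\ge1}\partial_c^2\log\Big(1+\frac{c^2}{4\pi^2j^2}\Big)\le\sum_{j\ge1}\frac1{2\pi^2j^2}=\frac1{12}.
\]
Since $\int_0^1vtp\,dt=\int_0^1v'\tau p\,dt$, the Cauchy--Schwarz inequality gives \eqref{needle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Since $\omega$ has centroid $0$, we have $\int_\omega h\,dy=1$ for every $s$. By \cite{FNT}, inequality \eqref{var} holds on $\omega$ with $\lambda=\pi^2/d^2$ for every positive log-concave probability density, and in particular for $h(\cdot,s)$. The proofs of Lemmas \ref{red} and \ref{beta} now apply on $\omega$ with $\rho=m=R=1$, and with Lemma \ref{loc} in place of \eqref{means}. Let $\Lambda>\ell^2$, and take $\mu=\pi^2/\Lambda$ and $\theta=1-\ell^2/\Lambda$. We find that $\mu_1(D)\ge\pi^2/\Lambda$ provided that
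\[
(\Lambda-d^2)(\Lambda-\ell^2)\ge\frac{\pi^2}{12}\,d^2\Lambda.
\]
As $\pi^2/12<5/6$, this always holds for $\Lambda=\ell^2+2d^2$, and it holds for $\Lambda=\ell^2+d^2$ when $\ell^2\ge5d^2$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{rho}, using the notation of \S3. If $K=0$, then $\rho=1$ and both claims are equalities. So let $K>0$ and $\nu\le\pi$. Put $a=2$ if $\nu^2\le8$ and $a=\frac52$ otherwise. In either case $\nu^2\le4a$.

\smallskip
\emph{Step 1: the function $z=H\phi'/\phi$ satisfies $0\le z\le aK$.} We know that $z\ge0$, and \eqref{ode} gives
\begin{equation}\label{ric}
z'=\frac{\nu^2-z^2}H-\mu H,\qquad z(0)=z(1)=0.
\end{equation}
Let $Z=\max z$. Evaluating \eqref{ric} at an interior maximum point shows that $Z<\nu$. Fix $r$, put $F=\alpha\int_0^rH\in[0,1]$, and define
\[
Tf=\int_0^rf-F\int_0^1f=(1-F)\int_0^rf-F\int_r^1f.
\]
Then $Tz'=z(r)$ and $TH=0$, so $z(r)=\nu^2T(1/H)-T(z^2/H)$. By \eqref{HH},
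\[
T(1/H)\le\int_0^r\Big(\frac1H-\alpha^2H\Big)\le\frac{1-\alpha^2}4,
\]
because the integrand is convex and decreasing, equals $1-\alpha^2$ at $0$, and vanishes at $\frac12$. Since $H$ is increasing,
\[
-T(z^2/H)\le Z^2F\int_r^1\frac1H\le\alpha r(1-r)Z^2\le\frac{\alpha Z^2}4.
\]
Consequently
\begin{equation}\label{quad}
q(Z)\ge0,\qquad\text{where }q(X)=\alpha X^2-4X+\nu^2(1-\alpha^2).
\end{equation}
On the other hand, $q(\nu)\le\frac54\nu^2-4\nu<0$. Suppose that $Z>aK$. Then $K<\nu/a<2$, so $\alpha>\frac12$. Using $\alpha K=2\xi$ and $\nu^2\le4a$, we get $q(aK)\le2aK\xi(a-2-\alpha)<0$. By convexity $q<0$ on $[aK,\nu]$, which contradicts \eqref{quad}.

\smallskip
\emph{Step 2: bounds for $P(r)=\int_r^1\rho$.} Let $P_j(r)=\int_r^1H^j\big/\int_0^1H^j$. If the ratio of two densities is monotone, their difference changes sign at most once, so their integrals over $[r,1]$ are ordered. Now $\rho H=\phi$ is non-decreasing. By Step 1, $\rho/H^2$ is non-increasing, and so is $\rho/H$ if $\nu^2\le8$. Hence
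\[
P_{-1}\le P\le P_2,\qquad\text{and}\qquad P\le P_1\ \text{ if }\nu^2\le8.
\]
By \eqref{HH}, the density $-P_{-1}'$ lies between $\alpha$ and $1/\alpha$. Therefore
\begin{equation}\label{Plow}
P(r)\ge\max\{\alpha(1-r),\ 1-r/\alpha\}.
\end{equation}

\smallskip
\emph{Step 3: the first estimate.} Let $\nu^2\le8$ and $x=1-r$. Step 2 gives $\alpha x\le P\le\alpha x+\xi(2x-x^2)$, whence
\[
|P-x^2|\le\alpha x(1-x)+\xi x\max\{x,2(1-x)\}.
\]
Since $\alpha+\xi=1$, the convexity of the square yields
\begin{align*}
2\beta(2(1-r),\rho)=\int_0^1\frac{(P-x^2)^2}x\,dx
&\le\alpha\int_0^1x(1-x)^2dx+\xi\int_0^1x\max\{x,2(1-x)\}^2dx\\
&=\frac\alpha{12}+\frac{161}{324}\,\xi\ \le\ \frac{1+5\xi}{12}.
\end{align*}

\smallskip
\emph{Step 4: the second estimate.} We have $\beta(1,\rho)=\int_0^1G^2dr$, where $G=P-(1-r)$. From $P\le P_2$ and \eqref{Plow},
\begin{align*}
G&\le r(1-r)\frac{3K+K^2(1+r)}{3+3K+K^2}\le\xi r(1-r)\frac{6+7K+2K^2}{3+3K+K^2}\le\frac73\,\xi r(1-r),\\
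-G&\le\min\Big\{\xi(1-r),\frac{Kr}2\Big\}\le\Big(\xi+\frac K2\Big)r(1-r).
\end{align*}
If $K\le4$, then both
\[
\Big(\frac73\xi\Big)^2=\frac{49}{9(2+K)}K\xi\qquad\text{and}\qquad\Big(\xi+\frac K2\Big)^2=\frac{(4+K)^2}{4(2+K)}K\xi
\]
are at most $3K\xi$. Thus $\beta(1,\rho)\le3K\xi\int_0^1r^2(1-r)^2dr=K\xi/10$. If $K\ge4$, then $\xi\le K/6$ and
\[
\beta(1,\rho)\le\xi^2\int_0^1\Big((1-r)^2+\frac{49}9r^2(1-r)^2\Big)dr=\frac{139}{270}\,\xi^2\le\frac{K\xi}{10}.
\]
This completes the proof of Lemma \ref{rho}.\qed

\begin{remark}\label{explicit}
Integrating \eqref{ric} gives $\mu=\alpha\int_0^1(\nu^2-z^2)H^{-1}dr$. From \eqref{quad} and $Z<\nu$ we get $Z\le5\nu^2/16\le\nu/L$. After rescaling, for $K>0$ and $\delta\le L$,
\[
\Big(1-\frac{\delta^2}{L^2}\Big)M\le\mu_*\le M,\qquad M=\frac{2\log(1+K\delta)}{K\delta(2+K\delta)}\,\frac{\pi^2}{L^2}.
\]
In particular, for fixed $\delta<L$, the ratio of $\mu_*$ to the bound in \eqref{old} tends to infinity with $K$.
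\end{remark}

\end{document}
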